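\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{condition}[proposition]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\eps}{\epsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}

\title{Large Deviations for the Three Dimensional Navier--Stokes Equations Driven by an Additive Poisson Noise}
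\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Small noise large deviation principles for stochastic partial differential equations are usually deduced from the well-posedness of a controlled equation. For the three dimensional Navier--Stokes equations the controlled equation develops singularities, and the known upper and lower bounds match only on restricted classes of paths. We prove a full large deviation principle for these equations on the torus, driven by an additive compound Poisson noise whose jumps have a nondegenerate shape and an amplitude with an exponential tail. The principle holds for every initial condition of finite energy, every time horizon, and every fixed measurable rule that chooses a Leray--Hopf solution between jumps. It applies in particular to limits of Galerkin approximations. No uniqueness or regularity is assumed. The rate function combines the Freidlin--Wentzell action on intervals of regularity with the least amplitude needed to steer the fluid across singular times. When there is no mean force we also obtain a large deviation principle for the statistical steady states.
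\end{abstract}

\section{Introduction}

A fluid that is stirred by many small random impulses is naturally modeled by the Navier--Stokes equations driven by a Poisson random measure (PRM). One would like to know how unlikely it is that the impulses carry the flow along a prescribed path, or to a prescribed state. This is a problem of Freidlin--Wentzell type \cite{FW}, and the case of most physical interest is that of three space dimensions.

A general theory for stochastic partial differential equations with small Poisson noise was begun by Budhiraja, Chen and Dupuis \cite{BCD}, who name turbulence models among their motivations. Using the variational representation of \cite{BDM}, they reduce the large deviation principle (LDP) to the existence, uniqueness and stability of solutions of controlled equations. Their method has since been applied to the two dimensional Navier--Stokes equations \cite{ZZ,BPZ}, the tamed three dimensional equations \cite{DoZ}, the primitive equations \cite{SLS} and a class of locally monotone fluid models \cite{GS}. All of these models are globally well posed.

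The three dimensional Navier--Stokes equations are different. Martingale solutions with jump noise exist \cite{Mot}, but they are not known to be unique. Leray--Hopf solutions can be nonunique for a singular force \cite{ABC}, and recent preprints give examples without force \cite{HWY,HQSZ}. Moreover, a smooth force can produce a singularity in finite time. This is due to OpenAI; see \cite{LR} for a proof and \cite{CCN} for the torus. Thus singularities are reached by controls of finite cost, and cannot be neglected on the large deviation scale.

The closest earlier results give bounds that match only in part. Quastel and Yau \cite{QY} studied a lattice gas with a Navier--Stokes limit. For Gaussian noise of Landau--Lifshitz type, Gess, Heydecker and Wu \cite{GHW} proved an upper bound for all closed sets, and a lower bound restricted to paths that can be approximated, together with their cost, from a weak--strong uniqueness class. For a Cahn--Hilliard--Navier--Stokes system, Chen and Du \cite{CD} proved a lower bound in terms of those controls all of whose solutions lie in the given open set. To our knowledge, no full LDP has been proved for the three dimensional Navier--Stokes equations with an additive noise, either for paths or for steady states.

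The goal of this paper is to prove such principles. We consider on the torus $\mathbb{T}^3$ the equation
\begin{equation}\label{eq:sns}
X^\eps(t)=x+\int_0^t\big(f-AX^\eps-B(X^\eps)\big)\,dt'+\eps\int_{(0,t]\times\mathbb{X}} r\xi\,N^{\eps^{-1}}(dt'\,dr\,d\xi).
\end{equation}
Here $A$ is the Stokes operator, $B$ is the convective term, $f$ is a smooth force, and $N^{\eps^{-1}}$ is a PRM with intensity $\eps^{-1}dt\,\rho(r)dr\,\mu(d\xi)$. As in \cite{BCD}, the jumps, which we call kicks, have size of order $\eps$ and rate of order $\eps^{-1}$. The amplitude $r$ has an exponential tail, and the shape $\xi$ is a bounded nondegenerate random field. After each kick the fluid follows a Leray--Hopf solution of the noiseless equation. This solution is chosen by an arbitrary measurable rule, possibly random, which is the same for all $\eps$. We prove three results.
\begin{itemize}
\item For every rule, every $x$ of finite energy and every time horizon, $\{X^\eps\}$ satisfies a full LDP (Theorem \ref{thm:main}). The rate function is at least the Freidlin--Wentzell action. The two are equal at strong solutions, and wherever the controlled equation has only one Leray--Hopf solution.
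\item Every sequence of Galerkin approximations has a subsequence that converges, for all $\eps$ at once, to solutions of this kind (Theorem \ref{thm:gal}).
\item If there is no mean force, the statistical steady states satisfy an LDP whose rate function is the quasipotential (Theorem \ref{thm:stat}).
\end{itemize}

The difficulty is that the behavior after a singular time may depend discontinuously on the earlier state. No approximation of a control, however accurate, is then known to reproduce that behavior. We therefore make no approximation near the singular times. Instead we ask the system with small $\eps$ to imitate exactly the system with $\eps=1$, by suppressing its small kicks and making finitely many large ones. On an interval of length $t$ this costs $\lambda t+q$, where $\lambda=\int\rho$ and $q$ is the total amplitude. In general such an imitation is wasteful. However, because the tail is exponential, it is optimal on sets of times which are short or on which the noise is idle. The singular times form a closed null set, and we show that they can be covered by intervals of this kind. On the remaining intervals the solution is strong, and classical arguments apply.

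Several ingredients come from earlier work. That the singular times form a closed null set goes back to Leray \cite{Ler}. That exponential tails give jumps a finite, linear cost is due to Lynch and Sethuraman \cite{LS}. To join the two kinds of interval we use a jump analogue of the argument of Flandoli and Romito \cite{FR}, in which weak--strong uniqueness and a nondegenerate noise give continuity in the initial state (see also \cite{DD}). Kick laws like ours are common in the two dimensional theory \cite{KS}.

The exponential tail is essential to the proof, and we make no claim for Gaussian noise or for the lighter tails assumed in \cite{BCD}. We also do not decide whether the rate function depends on the rule. By Theorem \ref{thm:main} it can do so only if uniqueness fails for the controlled equation.

The paper is organized as follows. Section \ref{sec:pre} recalls the deterministic theory and defines the noise and the solutions. In Section \ref{sec:ldp} we state and prove the LDP for paths. Section \ref{sec:app} treats Galerkin limits and steady states. The Appendix contains the proofs of three lemmas that use only classical estimates.

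We use the following notation. For $\beta\in\RR$, $H^\beta$ is the Sobolev space of divergence free vector fields with mean zero on $\mathbb{T}^3=(\RR/2\pi\mathbb{Z})^3$. Its norm is $\|u\|_\beta=\|A^{\beta/2}u\|_{L^2}$, where $A=-\Delta$, and its inner product is $\langle\cdot,\cdot\rangle_\beta$. The index $0$ is omitted, and $\langle\cdot,\cdot\rangle$ also denotes the pairing of $H^{-1}$ with $H^1$. We write $B(u,v)$ for the Leray projection of $\operatorname{div}(u\otimes v)$, and $B(u)=B(u,u)$. The viscosity is $1$, and $f\in\bigcap_\beta H^\beta$ does not depend on time. The Lebesgue measure of a set $G$ of times is $|G|$.

A rate function on a Polish space is a map $I$ into $[0,\infty]$ with compact level sets. All LDPs have speed $\eps^{-1}$. We will use the following criterion \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}. Let $\{P_\eps\}$ be exponentially tight, and let $\mathbb{B}(u,\eta)$ denote the open ball. Suppose that for every $u$
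\begin{equation}\label{eq:crit}
\lim_{\eta\to0}\limsup_{\eps\to0}\eps\log P_\eps(\mathbb{B}(u,\eta))\le -I(u)\le\lim_{\eta\to0}\liminf_{\eps\to0}\eps\log P_\eps(\mathbb{B}(u,\eta)).
\end{equation}
Then $I$ is a rate function and $\{P_\eps\}$ satisfies the LDP with rate function $I$.

\section{Preliminaries}\label{sec:pre}

\subsection{Leray--Hopf Solutions}

Let $\cW=C([0,\infty):H^{-1})$, with the topology of locally uniform convergence. For $x\in H$ let $\cS(x)\subset\cW$ be the set of Leray--Hopf solutions of $w'+Aw+B(w)=f$, $w(0)=x$. These are the weak solutions that satisfy
\begin{equation}\label{eq:ei0}
\|w(t)\|^2+2\int_{t'}^t\|w\|_1^2\le\|w(t')\|^2+2\int_{t'}^t\langle f,w\rangle\quad\text{for all }t\ge t',
\end{equation}
for $t'=0$ and for a.e.\ $t'>0$. We need the following classical facts (see \cite{Tem,RRS}).

\smallskip
\noindent\textbf{(F1)} Let $x_n\to x$ in $H$. Let $w_n\in\cS(x_n)$, or let $w_n$ be the Galerkin approximation of order $N_n\to\infty$ with datum $x_n$. Then a subsequence converges in $\cW$ to an element of $\cS(x)$. In particular $\cS(x)$ is nonempty and compact, and $\cS$ has a Borel selection.

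\smallskip
\noindent\textbf{(F2)} For $x\in H^1$ there is a maximal strong solution $S_tx$, $0\le t<T^*(x)$, and $\frac{d}{dt}\|S_tx\|_1^2\le C(1+\|S_tx\|_1^6)$. The function $T^*$ is positive and lower semicontinuous on $H^1$. On its domain, $(t,x)\mapsto S_tx$ is continuous into $H^1$. For $t>0$, the map $x\mapsto S_tx$ is continuous into every $H^\beta$.

\smallskip
\noindent\textbf{(F3)} If a Leray--Hopf solution $w$ satisfies \eqref{eq:ei0} from $t'$, and $w(t')\in H^1$, then $w(t'+t)=S_tw(t')$ for $t<T^*(w(t'))$. On a closed interval where $w$ is bounded in $H^1$, the energy equality holds.

\smallskip
We also use the product estimates
\begin{equation}\label{eq:prod}
\begin{gathered}
\|B(u)\|_{-3}\le C\|u\|^2,\qquad \|B(u,v)\|_{-1}\le C\|u\|_{3/4}\|v\|_{3/4},\\
\|B(u,v)\|_{-1/2}\le C\|u\|_1\|v\|_1,\qquad \|B(u)\|_{\beta-3/2}\le C_\beta\|u\|_1\|u\|_\beta\quad(\beta\ge1),
\end{gathered}
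\end{equation}
and the bound $\|e^{-tA}u\|_{\beta+\gamma}\le C_\gamma t^{-\gamma/2}\|u\|_\beta$ for $\gamma\ge0$. The second line of \eqref{eq:prod} follows from the fractional Leibniz rule and the embeddings $H^1\subset L^6$ and $H^\beta\subset W^{\beta-1/2,3}$.

\subsection{The Poisson Random Measure}

Let $\mathbb{X}=(0,\infty)\times H^1$ and $\nu(dr\,d\xi)=\rho(r)dr\,\mu(d\xi)$, where $\mu$ is a probability measure on $H^1$ with support $K$. Let $N^{\eps^{-1}}$ be a PRM on $(0,\infty)\times\mathbb{X}$ with intensity $\eps^{-1}dt\otimes\nu$. The following condition is assumed throughout.

\begin{condition}\label{cond}
\begin{enumerate}
\item (Exponential tail) The function $\rho$ is continuous and positive, $\lambda=\int_0^\infty\rho<\infty$, and $r^{-1}\log\rho(r)\to-1$ as $r\to\infty$.
\item (Support) There are $s>1$, $\sigma\in(s,s+2)$ and $c_0,C_0\in(0,\infty)$ such that
\[
\{h:\|h\|_\sigma\le c_0\}\subset K\subset\{h:\|h\|_s\le C_0\}.
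\]
\item (Continuity under smooth shifts) For some integer $m\ge1$, $\mu(\cdot-h)\to\mu$ in total variation as $\|h\|_m\to0$.
\end{enumerate}
\end{condition}

\begin{remark}
The constant $-1$ in (a) is a normalization, since $\xi$ can be rescaled. For an example, let $\{e_j\}$ be an orthonormal basis of $H$ with $Ae_j=\gamma_je_j$, let $p>5/2$, and take
\[
\rho(r)=\lambda e^{-r},\qquad \xi=\sum_j\gamma_j^{-p/2}\xi_je_j,
\]
with $\xi_j$ independent and uniform on $[-1,1]$. Part (b) holds with $\sigma=p$ and any $s$ with $\max\{1,p-2\}<s<p-3/2$. Part (c) holds because the total variation distance is at most $\sum_j\gamma_j^{p/2}|\langle h,e_j\rangle|\le C\|h\|_{p+2}$. Here $\mu$ is centered, so \eqref{eq:sns} is unchanged if the PRM is compensated.
\end{remark}

\subsection{A Family of Solutions}\label{sec:sol}

\begin{definition}
A \emph{kicked path} from $x\in H$ is specified by a locally finite sequence of kicks $(t_i,r_i,\xi_i)$, $i\ge1$, with $0=t_0<t_1<\cdots$, $r_i>0$ and $\xi_i\in K$, and by \emph{pieces}
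\[
w_i\in\cS(x_i),\qquad x_0=x,\qquad x_i=w_{i-1}(t_i-t_{i-1})+r_i\xi_i .
\]
The path is $v(t)=w_i(t-t_i)$ for $t\in[t_i,t_{i+1})$. Such a time $t$ is \emph{good} if $w_i$ satisfies \eqref{eq:ei0} from $t-t_i$. We write $Z(t)=\sum_{0<t_i\le t}r_i\xi_i$ and $Y(t)=\sum_{0<t_i\le t}r_i$.
\end{definition}

Every $t_i$ is good, and so is almost every time. A kicked path satisfies
\[
v(t)=x+\int_0^t(f-Av-B(v))+Z(t),\qquad \|Z(t)-Z(t')\|_s\le C_0|Y(t)-Y(t')|.
\]
A kick increases $\|v\|^2$ by at most $2C_0r_i\|v(t_i)\|$. Hence \eqref{eq:ei0} gives, for good $a$,
\begin{equation}\label{eq:energy}
\sup_{[a,b]}\|v\|^2+\int_a^b\|v\|_1^2\le C\big(\|v(a)\|^2+(b-a)\|f\|^2+(Y(b)-Y(a))^2\big).
\end{equation}

\begin{definition}\label{def:sol}
A \emph{selection} is a Borel family $\{Q_x\}_{x\in H}$ of probability measures on $\cW$ with $Q_x(\cS(x))=1$. The associated solution $X^\eps$ of \eqref{eq:sns} is the following random kicked path. It has a kick $(t,\eps r,\xi)$ for each atom $(t,r,\xi)$ of $N^{\eps^{-1}}$. Given the PRM and the earlier pieces, $w_i$ has law $Q_{x_i}$.
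\end{definition}

Selections exist by (F1). No continuity or semiflow property is required of them. Let $\cF_t$ be generated by the kicks and the entire pieces with $t_i\le t$. Then $X^\eps$ is adapted, and the kicks after $t$ are independent of $\cF_t$. Thus $X^\eps$ is a martingale solution of \eqref{eq:sns} with a pathwise energy inequality. If each $Q_x$ is a point mass, $X^\eps$ is adapted to the noise.

Fix a selection. We write $\PP^\eps_{a,x}$ for the law of the solution started from $x$ at time $a$, and $X$ for the canonical kicked path. Its kicks have intensity $\eps^{-2}\rho(r/\eps)\,dt\,dr\,\mu(d\xi)$, and the law of the pieces given the kicks does not depend on $\eps$. Therefore these measures are equivalent on $\cF_b$, with
\begin{equation}\label{eq:rn}
\frac{d\PP^\eps_{a,x}}{d\PP^1_{a,x}}=e^{-\lambda(b-a)(\eps^{-1}-1)}\prod_{a<t_i\le b}\frac{\rho(r_i/\eps)}{\eps^2\rho(r_i)}.
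\end{equation}

The solution need not be a Markov process, but a substitute for the Markov property holds. Let $\tau_a$ be the first kick time strictly after $a$, and let
\[
\sR_{a,b}=\{a\text{ is good},\ X(a)\in H^1,\ \tau_a\wedge b<a+T^*(X(a))\}.
\]
On this event the path meets no singularity in $[a,b]$ before it is kicked. Define the \emph{record}
\[
\Xi_{a,b}=\big(Y(b)-Y(a),\ X1_{[a,b]},\ X(b),\ X^\sharp(b)\big)\in\RR\times L^2(\RR_+;H)\times H^{-1}\times(H^1\cup\{\dagger\}).
\]
Here $\dagger$ is an isolated point, $X^\sharp(b)=X(b)$ if $b$ is good and $X(b)\in H^1$, and $X^\sharp(b)=\dagger$ otherwise. Goodness is a Borel property of the time and the path, because by lower semicontinuity \eqref{eq:ei0} need only be checked for rational $t$.

\begin{lemma}\label{lem:restart}
On the event that $a$ is good and $X^\eps(a)\in H^1$, for every Borel set $\mathcal{O}$,
\[
\PP(\sR_{a,b},\,\Xi_{a,b}\in\mathcal{O}\mid\cF_a)=\PP^\eps_{a,X^\eps(a)}(\sR_{a,b},\,\Xi_{a,b}\in\mathcal{O}).
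\]
\end{lemma}

\begin{proof}
By (F3), on $\sR_{a,b}$ both processes follow the strong solution from $X^\eps(a)$ until $\tau_a\wedge b$. If $\tau_a>b$, the energy equality on $[a,b]$ shows that $b$ is good for both. If $\tau_a\le b$, both are built in the same way from $\tau_a$ on.
\end{proof}

\section{Large Deviation Principle}\label{sec:ldp}

Fix $T\in(0,\infty)$ and $x\in H$. The path space is $\UU=L^2(0,T;H)\times H^{-1}$, and a path $u$ is identified with the pair $(u,u(T))$. An integral topology in time is natural here, since paths with jumps will have finite cost.

We begin with the classical action. A bounded measurable map $u:[0,T]\to H$ is \emph{admissible} if
\begin{equation}\label{eq:skel}
u(t)=u(0)+\int_0^t(f-Au-B(u))+z(t),\qquad t\in[0,T],
\end{equation}
where $z:[0,T]\to H^1$ has bounded variation, is right continuous on $(0,T)$, and vanishes at $0$. We call any such $z$ a \emph{control}. It is determined by $u$. An element of $\UU$ has at most one admissible representative with $u(0)=x$. We say that an admissible $u$ is a \emph{Leray--Hopf solution} of \eqref{eq:skel} if $u\in L^2(0,T;H^1)$ and, for $t'=0$ and a.e.\ $t'$, with $\tilde z=z-z(t')$,
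\begin{equation}\label{eq:ei}
\|u(t)-\tilde z(t)\|^2+2\int_{t'}^t\langle u,u-\tilde z\rangle_1\le\|u(t')\|^2+2\int_{t'}^t\big(\langle f,u-\tilde z\rangle+\langle B(u),\tilde z\rangle\big),\quad t\in[t',T].
\end{equation}

For $\phi\in H^{-1}$, $\theta\in\RR$ and $h\in H^1$ let
\[
\Lambda(\phi,\theta)=\int_{\mathbb{X}}\big(e^{r(\langle\phi,\xi\rangle+\theta)}-1\big)\nu(dr\,d\xi),\qquad L(h)=\sup_\phi\{\langle\phi,h\rangle-\Lambda(\phi,0)\}.
\]
The action of a control on $[a,b]$ is
\begin{equation}\label{eq:J}
J(z;a,b)=\sup\sum_j\Delta_jt\;L\Big(\frac{\Delta_jz}{\Delta_jt}\Big),
\end{equation}
where the supremum is over finite partitions of $[a,b]$ and $\Delta_j$ is the increment over the $j$th interval. For absolutely continuous $z$ this is the usual action $\int_a^bL(\dot z)\,dt$. Put $J(z)=J(z;0,T)$.

Next we define the cost of crossing an interval that may contain singular times.

\begin{definition}
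Let $u$ be admissible and $0\le a<b\le T$. A kicked path $v$ \emph{$\eta$-follows} $u$ on $[a,b]$ if $\int_a^b\|v-u\|^2<\eta^2$ and the following holds. If $b<T$, then $b$ is good and $\|v(b)-u(b)\|_1<\eta$, with $u(b)\in H^1$. If $b=T$, then $\|v(b)-u(b)\|_{-1}<\eta$. Let
\[
E_{a,b}(\eta,q)=\{X\ \eta\text{-follows }u\text{ on }[a,b],\ Y(b)-Y(a)<q\}.
\]
The \emph{crossing amplitude} is
\[
\kappa(u;a,b)=\inf\big\{q>0:\ \PP^1_{a,u(a)}\big(\sR_{a,b}\cap E_{a,b}(\eta,q)\big)>0\text{ for all }\eta>0\big\},
\]
where $\sR_{a,b}$ is omitted if $a=0$, and $\inf\emptyset=\infty$.
\end{definition}

Thus $\kappa$ is the least total amplitude with which a non-null set of finite kick sequences steers the fluid along $u$. Only null sets enter the definition, so $\kappa$ depends on neither $\eps$ nor $\rho$. Note that $E_{a,b}(\eta,q)=\{\Xi_{a,b}\in\mathcal{O}\}$ for an open set $\mathcal{O}$. Now let
\[
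\ell(u;a,b)=\begin{cases}\min\{J(z;a,b),\ \lambda(b-a)+\kappa(u;a,b)\}&\text{if }\sup_{[a,b]}\|u\|_1<\infty,\\ \lambda(b-a)+\kappa(u;a,b)&\text{otherwise,}\end{cases}
\]
and
\begin{equation}\label{eq:I}
I(u;a)=\inf\Big\{\sum_{j=1}^k\ell(u;a_{j-1},a_j):\ k\ge1,\ a=a_0<a_1<\dots<a_k=T\Big\}.
\end{equation}
Define $I=I_{T,x}$ on $\UU$ by $I(u)=I(u;0)$ if $u$ has an admissible representative with $u(0)=x$, and by $I(u)=\infty$ otherwise. The following is our main result.

\begin{theorem}\label{thm:main}
Suppose that Condition \ref{cond} holds. For every selection, every $x\in H$ and every $T>0$, $I$ is a rate function on $\UU$, and $\{X^\eps\}_{\eps>0}$ satisfies the LDP on $\UU$ with rate function $I$. Furthermore:
\begin{enumerate}
\item If $I(u)<\infty$, then $u$ is a Leray--Hopf solution of \eqref{eq:skel}, and it is locally bounded in $H^1$ on an open set of times of full measure.
\item If $u$ is admissible with $u(0)=x$ and control $z$, then $I(u)\ge J(z)$. Equality holds if $u$ is bounded in $H^1$.
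\item For every control $z$ with $J(z)<\infty$ there is a path $u$ with control $z$ and $I(u)=J(z)$. In particular, $I(u)=J(z)$ whenever $u$ is the only Leray--Hopf solution of \eqref{eq:skel} with data $x$ and $z$.
\end{enumerate}
\end{theorem}

Sections \ref{sec:est} and \ref{sec:cross} prepare the two kinds of interval in \eqref{eq:I}. The lower and upper bounds are proved in Sections \ref{sec:lower} and \ref{sec:upper}, and the proof is completed in Section \ref{sec:end}. We will often use the identity
\begin{equation}\label{eq:mgf}
\EE\exp\big\{\eps^{-1}\big(\langle\phi,Z(b)-Z(a)\rangle+\theta(Y(b)-Y(a))\big)\big\}=e^{(b-a)\Lambda(\phi,\theta)/\eps}
\end{equation}
for the kicks of $X^\eps$. Since $\Lambda(0,\theta)<\infty$ for $\theta<1$, it gives the bound
\begin{equation}\label{eq:tail}
\eps\log\PP(Y(b)-Y(a)>M)\le(b-a)\Lambda(0,1/2)-M/2 .
\end{equation}

\subsection{Estimates for Kicked Paths}\label{sec:est}

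The three lemmas of this section are proved in the Appendix. Fix $\alpha\in(\sigma,s+2)$.

\begin{lemma}\label{lem:reg}
For $R\ge1$ there are $T_R\in(0,1/2]$ and $C_R<\infty$ such that the following hold for every kicked path $v$ with $Y(b)-Y(a)\le R$.
\begin{enumerate}
\item If $a$ is good, $\|v(a)\|_1\le R$ and $b-a\le T_R$, then $\sup_{[a,b]}\|v\|_1\le C_R$.
\item If $\sup_{[a,b]}\|v\|_1\le R$, then every time in $(a,b]$ is good. For $a'\in(a,b)$, the integral $\int_{a'}^b\|v\|_\alpha$ is bounded by a constant that depends only on $R$, $a'-a$ and $b-a$.
\end{enumerate}
\end{lemma}

A \emph{segment} is the restriction of a kicked path to an interval $[t,t+T]$, shifted to $[0,T]$, with $Z$ and $Y$ normalized to vanish at $0$. It inherits its good times from the path. It is an \emph{initial} segment if $t=0$ and the path starts from $x$.

\begin{lemma}\label{lem:comp}
Let $v_n$ be segments such that, for some $M<\infty$,
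\begin{equation}\label{eq:M}
\sup_{[0,T]}\|v_n\|^2+\int_0^T\|v_n\|_1^2+Y_n(T)\le M .
\end{equation}
Then there are an admissible $u$ with control $z$, and a nondecreasing $y$ that is right continuous on $(0,T)$, such that the following hold along a subsequence.
\begin{enumerate}
\item $v_n\to u$ in $\UU$. Also $(Z_n(t),Y_n(t))\to(z(t),y(t))$ in $H^1\times\RR$ for $t=0$, for $t=T$, and for all but countably many other $t$.
\item $u$ is locally bounded in $H^1$ on an open set $O\subset(0,T)$ of full measure.
\item $v_n(t)\to u(t)$ in $H^\sigma$ for a.e.\ $t$.
\item $u\in L^2(0,T;H^1)$, and \eqref{eq:ei} holds for a.e.\ $t'$. For initial segments, $u(0)=x$ and \eqref{eq:ei} holds for $t'=0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:strong}
Let $z$ be a control with $J(z;a,b)<\infty$. There are $M<\infty$ and events $\cA_k$, $k\ge1$, determined by the kicks in $(a,b]$, with the following properties.
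\begin{enumerate}
\item For each $k$, the kicks of $X^\eps$ satisfy $\liminf_{\eps\to0}\eps\log\PP(\cA_k)\ge-J(z;a,b)$.
\item If the kicks of $v_k$ lie in $\cA_k$, then $Y_k(b)-Y_k(a)\le M$. Moreover $Z_k-Z_k(a)\to z-z(a)$ in $L^1(a,b;H^1)$, and in $H^1$ at time $b$.
\item Let $u$ be admissible with control $z$ and bounded in $H^1$ on $[a,b]$, and let $\eta>0$. If $k$ is large, then every kicked path $v$ with kicks in $\cA_k$, for which $a$ is good and $\|v(a)-u(a)\|_1<1/k$, $\eta$-follows $u$ on $[a,b]$.
\end{enumerate}
\end{lemma}

\subsection{Crossing the Singular Times}\label{sec:cross}

In this section $u$ is a fixed admissible path. The first lemma shows that a single kick removes the effect of discontinuities in the selection.

\begin{lemma}\label{lem:lsc}
Let $\mathcal{K}$ be an event determined by the times and amplitudes of the kicks in $(a,b]$, and let $\mathcal{O}$ be open. Then $x'\mapsto\PP^1_{a,x'}(\sR_{a,b},\,\mathcal{K},\,\Xi_{a,b}\in\mathcal{O})$ is lower semicontinuous on $H^1$.
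\end{lemma}

\begin{proof}
Let $x_n\to x'$ in $H^1$. Condition on the times and amplitudes of the kicks, whose law does not depend on the starting point. Suppose that $\tau_a\wedge b<a+T^*(x')$. By (F2) the same holds for $x_n$ when $n$ is large, and $S_tx_n\to S_tx'$ in $H^1$, uniformly for $t\le\tau_a\wedge b-a$.

If $\tau_a>b$, the records are deterministic and converge. If $\tau_a\le b$, the state after the first kick is $S_{\tau_a-a}x_n+r\xi$, where $r>0$ is fixed and $\xi$ has law $\mu$. By (F2), $S_{\tau_a-a}x_n$ converges in $H^m$. By Condition \ref{cond}(c), the law of this state converges in total variation. The later pieces are drawn from a kernel that depends only on this state, so their joint law also converges in total variation.

In both cases the conditional law of $\Xi_{a,b}$ converges weakly to its conditional law under $\PP^1_{a,x'}$. The portmanteau theorem and Fatou's lemma complete the proof.
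\end{proof}

Next we compute the cost of imitating the system with $\eps=1$.

\begin{lemma}\label{lem:imit}
Suppose that $\PP^1_{a,x'}(\sR_{a,b}\cap E_{a,b}(\eta,q))>0$. Then $x'$ has a neighborhood $\cN$ in $H^1$ such that
\[
\liminf_{\eps\to0}\eps\log\inf_{x''\in\cN}\PP^\eps_{a,x''}\big(\sR_{a,b}\cap E_{a,b}(\eta,q)\big)\ge-\lambda(b-a)-q .
\]
If $\sR_{a,b}$ is omitted throughout, the statement holds for $x'\in H$ with $\cN=\{x'\}$.
\end{lemma}

\begin{proof}
Let $\mathcal{K}$ be the event that there are at most $k$ kicks in $(a,b]$, all with amplitude at least $1/k$. For large $k$, the intersection of $\mathcal{K}$ with the given event has positive probability under $\PP^1_{a,x'}$. By Lemma \ref{lem:lsc} this probability is bounded away from zero on a neighborhood $\cN$ of $x'$. On the intersection all amplitudes lie in $[1/k,q]$. By Condition \ref{cond}(a), on this interval $\rho$ is bounded and $\eps\log\rho(r/\eps)\to-r$ uniformly. Hence the density \eqref{eq:rn} is at least $\exp\{-(\lambda(b-a)+q+o(1))/\eps\}$, uniformly on the intersection. The last statement is proved in the same way, without Lemma \ref{lem:lsc}.
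\end{proof}

We have no control of the size of $\cN$. The next lemma makes up for this: the starting point can be moved a definite distance in $H^\sigma$, at the price of one small kick.

\begin{lemma}\label{lem:move}
Let $x',x''\in H^1$ and $\|x''-x'\|_\sigma\le c_0\delta$, where $\delta>0$. If $\PP^1_{a,x''}(\sR_{a,b}\cap E_{a,b}(\eta,q))>0$, then $\PP^1_{a,x'}(\sR_{a,b}\cap E_{a,b}(2\eta,q+2\delta))>0$.
\end{lemma}

\begin{proof}
Choose $a'\in(a,b)$ so close to $a$ that the following hold. First, $a'-a<T^*(x')\wedge T^*(x'')$. Second, the event in the hypothesis keeps a positive probability when intersected with $\{\tau_a>a'\}$. Third, $\int_a^{a'}\|v-u\|^2<\eta^2$ for every kicked path $v$ started from $x'$ at time $a$ with $Y(a')-Y(a)\le2\delta$. The last is possible by \eqref{eq:energy}.

By Lemma \ref{lem:restart}, $\PP^1_{a',\bar x}(\sR_{a',b}\cap E_{a',b}(\eta,q))$ is positive for $\bar x=S_{a'-a}x''$. By Lemma \ref{lem:lsc} it is positive for all $\bar x$ in a neighborhood $\cN$ of this point in $H^1$.

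Now start from $x'$. By Condition \ref{cond}(b), $h=(x''-x')/\delta$ belongs to $K$. So with positive probability there is exactly one kick $(t,r,\xi)$ in $(a,a']$, and it lies in any prescribed neighborhood of $(a,\delta,h)$ in $\RR^2\times H^1$. If the neighborhood is small, then $r<2\delta$, and by (F2) and (F3)
\[
X(a')=S_{a'-t}(S_{t-a}x'+r\xi)\in\cN .
\]
Moreover $a'$ is good and $\sR_{a,b}$ occurs. By Lemma \ref{lem:restart}, $E_{a',b}(\eta,q)$ then has positive conditional probability. Together these events imply $E_{a,b}(2\eta,q+2\delta)$.
\end{proof}

\subsection{The Lower Bound}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Let $I(u)<c<\infty$ and $\eta>0$. Then $\PP(X^\eps\in\mathbb{B}(u,\eta))\ge e^{-c/\eps}$ for all small $\eps$.

Suppose also that $u(0)\in H^1$ and $T^*(u(0))>T$. Then $u(0)$ has a neighborhood $\cN$ in $H^1$ such that, for all small $\eps$, all $t\ge0$ and any initial condition,
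\[
\PP\big(X^\eps(t+\cdot)\in\mathbb{B}(u,\eta)\mid\cF_t\big)\ge e^{-c/\eps}\quad\text{on }\{t\text{ is good},\ X^\eps(t)\in\cN\}.
\]
\end{proposition}

\begin{proof}
Choose a partition $0=a_0<\dots<a_k=T$ and numbers $c_j>\ell(u;a_{j-1},a_j)$ with $\sum_{j=1}^kc_j=c$. Put $\eta_k=\eta/(k+1)$. For $j=k,\dots,2$ in turn, we choose $\eta_{j-1}\in(0,\eta_j]$ such that, for all small $\eps$,
\begin{equation}\label{eq:step}
\PP\big(X^\eps\ \eta_j\text{-follows }u\text{ on }[a_{j-1},a_j]\mid\cF_{a_{j-1}}\big)\ge e^{-c_j/\eps}
\end{equation}
on the event that $a_{j-1}$ is good and $\|X^\eps(a_{j-1})-u(a_{j-1})\|_1<\eta_{j-1}$. If $\ell(u;a_{j-1},a_j)$ is given by $J$, this is possible by Lemma \ref{lem:strong}(a),(c), since the kicks after $a_{j-1}$ are independent of $\cF_{a_{j-1}}$. Otherwise it is possible by the definition of $\kappa$ and Lemmas \ref{lem:imit} and \ref{lem:restart}.

For $j=1$ the process starts exactly at $u(0)$, and \eqref{eq:step} follows from Lemma \ref{lem:strong} or from the last statement of Lemma \ref{lem:imit}. The event in \eqref{eq:step} belongs to $\cF_{a_j}$, and it implies the hypothesis of the next step. Multiplying the bounds proves the first assertion.

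If $T^*(u(0))>T$, then $\sR_{0,a_1}$ holds almost surely under $\PP^1_{0,u(0)}$. The first interval can then be treated like the others. Since the construction of the solution is homogeneous in time, the second assertion follows.
\end{proof}

\subsection{The Upper Bound}\label{sec:upper}

For the upper bound we keep track of the amplitudes as well as the kicks. Let
\[
\hat L(h,q)=\sup_{\phi,\theta}\{\langle\phi,h\rangle+\theta q-\Lambda(\phi,\theta)\}.
\]
Given a pair $(z,y)$ as in Lemma \ref{lem:comp}, define $\hat J(a,b)$ by \eqref{eq:J}, with $\hat L$ and $(z,y)$ in place of $L$ and $z$. Then $\hat J(a,b)\ge J(z;a,b)\ge0$, and $\hat J$ is superadditive on adjacent intervals. Let $\dot y$ be the a.e.\ derivative of $y$. The next inequality says that imitation wastes almost nothing on an interval where $\{\dot y>0\}$ has small measure.

\begin{lemma}\label{lem:key}
For $\theta\in[0,1)$ and $0\le a<b\le T$,
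\[
\lambda(b-a)+\theta\,(y(b)-y(a))\le\hat J(a,b)+(\lambda+\Lambda(0,\theta))\,\big|\{\dot y>0\}\cap[a,b]\big| .
\]
\end{lemma}

\begin{proof}
Let $g(q)=\sup_{\theta'}\{\theta'q-\Lambda(0,\theta')\}-\theta q$. This function is lower semicontinuous and satisfies $g\ge-\Lambda(0,\theta)$. Letting $\theta'\to-\infty$ shows that $g(0)=\lambda$. Let $y_k'$ be the step function formed by the difference quotients of $y$ on the $k$th dyadic partition of $[a,b]$. Then $y_k'\to\dot y$ a.e. Since $\hat L(h,q)\ge\theta q+g(q)$,
\[
\hat J(a,b)\ge\theta\,(y(b)-y(a))+\int_a^bg(y_k') .
\]
By Fatou's lemma the lower limit of the integral is at least $\lambda|\{\dot y=0\}\cap[a,b]|-\Lambda(0,\theta)|\{\dot y>0\}\cap[a,b]|$.
\end{proof}

We next discard a null set of realizations. Say that a segment $v$ is \emph{typical at} $(a,b)$, where $0<a<b\le T$, if either $\sR_{a,b}$ fails for $v$, or its record $\Xi_{a,b}$ lies in the support of the measure
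\[
\PP^1_{a,v(a)}(\sR_{a,b},\ \Xi_{a,b}\in\cdot\,).
\]
Say that an initial segment is typical at $(0,b)$ if its record lies in the support of $\PP^1_{0,x}(\Xi_{0,b}\in\cdot\,)$. A segment is \emph{typical} if it is typical at a.e.\ pair $(a,b)$ and at $(a,T)$ for a.e.\ $a$. An initial segment must in addition be typical at $(0,T)$, and at $(0,b)$ for a.e.\ $b$.

Consider the segment of $X^\eps$ on a deterministic interval. By Lemma \ref{lem:restart} and the equivalence \eqref{eq:rn}, it is almost surely typical at each fixed pair. Membership in a support can be tested on a countable base of open sets, so this property is jointly measurable in the pair and the outcome. By Fubini's theorem the segment is almost surely typical.

\begin{lemma}\label{lem:extract}
Let $\eps_n\to0$, and for each $n$ consider the segment of $X^{\eps_n}$ on a deterministic interval. Let $\Omega_n$ be events on which these segments satisfy \eqref{eq:M}, and suppose that $\liminf_n\eps_n\log\PP(\Omega_n)\ge-c>-\infty$. Then, along a subsequence, there are outcomes in $\Omega_n$ whose segments $v_n$ are typical and converge as in Lemma \ref{lem:comp} to a limit with $\hat J(0,T)\le c$.
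\end{lemma}

\begin{proof}
Since $H^1\times\RR$ is separable, the supremum defining $\hat L$ can be restricted to a countable set of pairs $(\phi,\theta)$ with $\Lambda(\phi,\theta)<\infty$. Let $\Psi_1,\Psi_2,\dots$ enumerate the functionals
\[
\Psi(Z,Y)=\sum_j\big(\langle\phi_j,\Delta_jZ\rangle+\theta_j\Delta_jY-\Delta_jt\,\Lambda(\phi_j,\theta_j)\big),
\]
where the $(\phi_j,\theta_j)$ lie in this set and the partition of $[0,T]$ consists of rational multiples of $T$. By \eqref{eq:mgf} and independence, $\PP(\Psi_i>c+1/k)\le e^{-(c+1/k)/\eps_n}$. So for each $k$ and all large $n$, $\Omega_n$ contains a typical outcome with $\Psi_i\le c+1/k$ for all $i\le k$. A diagonal choice gives typical $v_n$ with $\limsup_n\Psi_i(Z_n,Y_n)\le c$ for every $i$.

Apply Lemma \ref{lem:comp}. The increments of $Z_n$ are dominated by those of $C_0Y_n$, and $(z,y)$ is right continuous on $(0,T)$. Therefore, for $t\in(0,T)$,
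\[
\lim_{t'\downarrow t}\limsup_n\big(\|Z_n(t')-z(t)\|_1+|Y_n(t')-y(t)|\big)=0 .
\]
Approximating the interior points of an arbitrary partition from the right, we get $\Psi(z,y)\le c$ for that partition as well. Take the supremum over the $(\phi_j,\theta_j)$ and then over partitions.
\end{proof}

The following proposition is the main step of the proof.

\begin{proposition}\label{prop:upper}
Let $v_n$ be typical segments that converge as in Lemma \ref{lem:comp}. Then $I(u;a)\le\hat J(0,T)$ for a.e.\ $a$ with $\dot y(a)>0$. If the segments are initial, then also $I(u;0)\le\hat J(0,T)$.
\end{proposition}

\begin{proof}
Let $\mathcal{T}$ be the set of $t\in O$ that are good for every $v_n$, and at which $Y_n(t)\to y(t)$ and $v_n(t)\to u(t)$ in $H^\sigma$. It has full measure. Call a pair $a<b$ \emph{usable} if
\begin{itemize}
\item $a\in\mathcal{T}$ and $\dot y(a)>0$, or else $a=0$ and the segments are initial;
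\item $b\in\mathcal{T}\cup\{T\}$, and every $v_n$ is typical at $(a,b)$.
\end{itemize}
Let $G$ be the set of $a\in[0,T)$ such that $(a,T)$ is usable and $(a,b)$ is usable for a.e.\ $b>a$. Then $G$ differs from $\{\dot y>0\}$ by a null set, and $0\in G$ for initial segments.

\emph{Step 1. If $(a,b)$ is usable, then $\kappa(u;a,b)\le y(b)-y(a)$.} Fix $q>y(b)-y(a)$ and $\eta,\delta>0$. For large $n$ the segment $v_n$ belongs to $E_{a,b}(\eta,q)$, which is an open condition on the record. If $a=0$, typicality gives $\PP^1_{0,x}(E_{0,b}(\eta,q))>0$, as required.

Let $a>0$. Since $\dot y(a)>0$, we have $y(t)>y(a)$ for all $t>a$. Hence the first kick time of $v_n$ after $a$ tends to $a$. Also $\liminf_nT^*(v_n(a))\ge T^*(u(a))>0$. Thus $\sR_{a,b}$ holds for $v_n$ when $n$ is large, and typicality gives
\[
\PP^1_{a,v_n(a)}\big(\sR_{a,b}\cap E_{a,b}(\eta,q)\big)>0 .
\]
For large $n$ we also have $\|v_n(a)-u(a)\|_\sigma\le c_0\delta$. By Lemma \ref{lem:move}, $\PP^1_{a,u(a)}(\sR_{a,b}\cap E_{a,b}(2\eta,q+2\delta))>0$. Since $\eta$ is arbitrary, $\kappa(u;a,b)\le q+2\delta$, and the claim follows.

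\emph{Step 2. Choice of a partition.} Fix $a_0\in G$ and $\delta>0$. Choose components $O_1,\dots,O_k$ of $O\cap(a_0,T)$, in increasing order, which cover $G\cap(a_0,T)$ up to measure $\delta$ and which each meet $G$ in a set of positive measure. The case $k=0$ is allowed. For $j=1,\dots,k$ in turn, choose points $b_j<a_j$ in $O_j$ as follows. Take $b_j$ close to the left endpoint of $O_j$, with $(a_{j-1},b_j)$ usable. Take $a_j\in G$ close to the essential supremum of $G\cap O_j$. Finally put $b_{k+1}=T$. We can arrange that the intervals $W_j=[a_{j-1},b_j]$, $1\le j\le k+1$, satisfy
\[
\sum_j|G\cap W_j|\le2\delta .
\]
The endpoints of each $W_j$ form a usable pair. Each remaining interval $[b_j,a_j]$ is a compact subset of $O$, so $u$ is bounded in $H^1$ there.

\emph{Step 3. The cost of the partition.} On $[b_j,a_j]$ we have $\ell\le J\le\hat J$. On $W_j$, Step 1 and Lemma \ref{lem:key} give, for $\theta\in(0,1)$,
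\[
\theta\,\ell(u;a_{j-1},b_j)\le\hat J(a_{j-1},b_j)+(\lambda+\Lambda(0,\theta))\,|G\cap W_j| .
\]
Summing and using superadditivity,
\[
\theta\,I(u;a_0)\le\hat J(0,T)+2\delta\,(\lambda+\Lambda(0,\theta)).
\]
Let $\delta\to0$ and then $\theta\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:end}

By \eqref{eq:energy} and Lemma \ref{lem:comp}, the kicked paths from $x$ with $Y(T)\le M$ form a relatively compact subset of $\UU$. By \eqref{eq:tail}, $\{X^\eps\}$ is exponentially tight. The second inequality in \eqref{eq:crit} follows from Proposition \ref{prop:lower}.

For the first, fix $u\in\UU$ and let $-c$ be the left side of \eqref{eq:crit}. We may assume that $c<\infty$. There are $\eps_n\to0$ with
\[
\liminf_n\eps_n\log\PP\big(X^{\eps_n}\in\mathbb{B}(u,1/n)\big)\ge-c .
\]
By \eqref{eq:tail} this remains true after intersecting the events with $\{Y(T)\le M\}$, if $M$ is large. Lemma \ref{lem:extract} gives typical initial segments $v_n\to u$ with $\hat J(0,T)\le c$. By Proposition \ref{prop:upper}, $I(u)\le c$. This proves \eqref{eq:crit}, and hence the LDP.

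If $I(u)<\infty$, then $c=I(u)$ in this argument. Part (a) now follows from Lemma \ref{lem:comp}(b),(d). Also $J(z)\le\hat J(0,T)\le I(u)$. If $u$ is bounded in $H^1$, the trivial partition gives $I(u)\le J(z)$. This proves (b).

For (c), take the events $\cA_k$ of Lemma \ref{lem:strong} with $[a,b]=[0,T]$. Let $F_k$ be the closure in $\UU$ of the set of kicked paths from $x$ with kicks in $\cA_k$. By Lemma \ref{lem:strong}(a) and the upper bound, there is $u_k\in F_k$ with $I(u_k)\le J(z)$. Choose such a kicked path $v_k$ within distance $1/k$ of $u_k$. By Lemmas \ref{lem:comp} and \ref{lem:strong}(b), a subsequence converges to an admissible $u$ with control $z$. Lower semicontinuity gives $I(u)\le J(z)$, and (b) gives equality. The last assertion of (c) follows from this and (a) if $J(z)<\infty$, and from (b) otherwise. \qed

\section{Galerkin Limits and Steady States}\label{sec:app}

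\subsection{Limits of Galerkin Approximations}

Martingale solutions are usually constructed as limits of Galerkin approximations. We show that these limits come from a selection. Let $\Pi_N$ be the projection onto the first $N$ eigenfunctions of $A$. Let $X^{N,\eps}$ solve the finite dimensional equation obtained by applying $\Pi_N$ to the right side of \eqref{eq:sns}.

\begin{theorem}\label{thm:gal}
Suppose that Condition \ref{cond} holds, and fix $x\in H$. Every sequence $N\to\infty$ has a subsequence for which there is a selection with the following property. For all $\eps$ and $T$, $X^{N,\eps}$ converges in distribution in $\UU$ to the solution $X^\eps$ of Definition \ref{def:sol}. In particular, the limits satisfy the LDP of Theorem \ref{thm:main}.
\end{theorem}

\begin{proof}
Let $S^Nx'\in\cW$ be the noiseless Galerkin solution with datum $\Pi_Nx'$. Then $X^{N,\eps}$ is made of the pieces $w_0^N=S^Nx$ and $w_i^N=S^N(w^N_{i-1}(t_i-t_{i-1})+r_i\xi_i)$.

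For $h\in H^m$ let $p^\eps_h$ be the law of $h+\eps r\xi$, where $(r,\xi)$ has law $\nu/\lambda$. By Condition \ref{cond}(c) and dominated convergence, $h\mapsto p_h^\eps$ is continuous in total variation. Since $\rho>0$, the null sets of $p_h^\eps$ do not depend on $\eps$. Let $\{h_k\}_{k\ge1}$ be dense in $H^m$, and put $p_*=\frac12\delta_x+\sum_k2^{-k-1}p^1_{h_k}$. Then $p_h^\eps\ll p_*$ for all $h\in H^m$ and all $\eps$.

The measures $p_*(dx')\delta_{S^Nx'}(dw)$ on $H\times\cW$ are tight, by the energy estimate. Pass to a subsequence along which they converge, and write the limit as $p_*(dx')Q_{x'}(dw)$. By (F1) it is carried by the graph of $\cS$. After a change on a $p_*$-null set, $Q$ is a selection. The first marginal does not depend on $N$, so the convergence persists after multiplication by any density in $L^1(p_*)$. Hence $\delta_{S^Nx}\to Q_x$ weakly, and for every $\eps$
\begin{equation}\label{eq:kernel}
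p^\eps_{h^N}\circ(S^N)^{-1}\to\int p^\eps_h(dx')\,Q_{x'}\quad\text{weakly, whenever }h^N\to h\text{ in }H^m .
\end{equation}

We need one regularity estimate (compare \cite{FGT}). For fixed $\bar T$,
\begin{equation}\label{eq:fgt}
\big|\{t\le\bar T:\|S^N_tx'\|_{m+1}>k\}\big|\to0\quad\text{as }k\to\infty,
\end{equation}
uniformly in $N$ and in $x'$ from a bounded subset of $H$. Indeed, the times at which the $H^1$ norm exceeds $R$ have measure at most $C/R^2$. The local $H^1$ bound and the smoothing estimates for strong solutions hold for Galerkin solutions uniformly in $N$. Divide $[0,\bar T]$ into intervals whose length is the local existence time for data of $H^1$ norm $R$. In each interval, let $t^*$ be the first time, if any, at which the $H^1$ norm is at most $R$. From $t^*+\delta$ to the end of the interval, the $H^{m+1}$ norm is bounded by a constant depending only on $R$ and $\delta$. Taking $R$ large and then $\delta$ small proves \eqref{eq:fgt}.

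We now show by induction on $i$ that $(w_0^N,\dots,w_i^N)$, jointly with all the kick times, converges in distribution to the corresponding variables of $X^\eps$. The case $i=0$ has been proved. Suppose the claim holds for $i-1$. The gap $t_i-t_{i-1}$ is exponential and independent of $w^N_{i-1}$, and $w^N_{i-1}(0)$ is bounded in probability in $H$. By \eqref{eq:fgt}, $h^N=w^N_{i-1}(t_i-t_{i-1})$ is tight in $H^m$. It therefore converges in distribution in $H^m$, jointly with the earlier variables. Given these variables, $w_i^N$ has law $p^\eps_{h^N}\circ(S^N)^{-1}$. So \eqref{eq:kernel} completes the induction.

Almost surely there are finitely many kicks in $[0,T]$, and none at $T$. Thus $X^{N,\eps}$ converges in distribution to $X^\eps$ in $L^2(0,T;H^{-1})\times H^{-1}$. The bound \eqref{eq:energy} also holds for $X^{N,\eps}$, and interpolation gives convergence in $\UU$.
\end{proof}

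\subsection{Large Deviations for Steady States}

In this section $f=0$ and $\int\xi\,\mu(d\xi)=0$. Fix a selection and $x\in H$. A \emph{steady state} $\pi^\eps$ is any weak limit point on $H^{-1}$, as $t\to\infty$, of the averages $t^{-1}\int_0^t\PP(X^\eps(t')\in\cdot\,)\,dt'$. Each kick is centered and independent of the state just before it. So \eqref{eq:ei0} gives
\begin{equation}\label{eq:mean}
\EE\int_0^t\|X^\eps\|_1^2\le\|x\|^2+C\eps t ,
\end{equation}
and steady states exist. Define the quasipotential
\[
U(h)=\inf\{I_{T,0}(u):\ T>0,\ u(T)=h\},\qquad h\in H^{-1}.
\]

\begin{theorem}\label{thm:stat}
Suppose that Condition \ref{cond} holds, that $f=0$ and that $\mu$ is centered. Then $U$ is a rate function on $H^{-1}$, and every family $\{\pi^\eps\}_{\eps>0}$ of steady states satisfies the LDP on $H^{-1}$ with rate function $U$.
\end{theorem}

In two dimensions, with Gaussian noise, results of this type are proved in \cite{BC,Mar}. As in \cite{FW,Sow}, the upper bound rests on the fact that a long path of bounded cost passes close to the state of rest. Here it must do so at a time to which Proposition \ref{prop:upper} applies.

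\begin{proof}
\emph{Exponential tightness.} Let $V(t)=\int_{(0,t]}e^{-(t-t')}dY(t')$. When $f=0$, Leray--Hopf solutions satisfy $\|w(t)\|\le e^{-t}\|w(0)\|$. Hence $\|X^\eps(t)\|\le\|x\|+C_0V(t)$. By convexity of $\Lambda$,
\[
\eps\log\EE e^{V(t)/2\eps}=\int_0^t\Lambda(0,e^{-t'}/2)\,dt'\le\Lambda(0,1/2).
\]
Closed balls of $H$ are compact in $H^{-1}$, so $\{\pi^\eps\}$ is exponentially tight. Also, $\sup_{[t,t+1]}V$ and $Y(t+1)-Y(t)$ are both at most $eV(t+1)$. In view of \eqref{eq:energy}, for each $c$ there is $M\ge1$ such that, for all $t\ge0$,
\begin{equation}\label{eq:unit}
\PP\Big(\sup_{[t,t+1]}\|X^\eps\|^2+\int_t^{t+1}\|X^\eps\|_1^2+Y(t+1)-Y(t)>M\Big)\le e^{-(c+1)/\eps}.
\end{equation}

\emph{Lower bound.} Let $U(h)<c$, and choose $T$ and $u$ with $u(T)=h$ and $I_{T,0}(u)<c$. Since $T^*(0)=\infty$, Proposition \ref{prop:lower} gives a neighborhood $\cN$ of $0$ in $H^1$ such that, for small $\eps$ and all $t$,
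\[
\PP\big(\|X^\eps(t+T)-h\|_{-1}\le\eta\big)\ge e^{-c/\eps}\,\PP\big(t\text{ is good},\ X^\eps(t)\in\cN\big).
\]
Almost every time is good. So by \eqref{eq:mean} the long time averages of the last probability are at least $1/2$ when $\eps$ is small. Therefore $\pi^\eps$ gives mass at least $\frac12e^{-c/\eps}$ to the closed ball of radius $\eta$ about $h$.

\emph{Upper bound.} Let $-c$ be the left side of \eqref{eq:crit} for $\{\pi^\eps\}$ at $h$, and assume that $c<\infty$. Take $M$ as in \eqref{eq:unit}, and fix $\delta>0$. Let $T=k(p+1)$. The integers $p$ and $k$ will be chosen in this order, and will depend only on $c$, $M$ and $\delta$.

By the portmanteau theorem there are $\eps_n\to0$ and deterministic times $\bar t_n\ge T$ such that
\[
\liminf_n\eps_n\log\PP\big(\|X^{\eps_n}(\bar t_n)-h\|_{-1}<1/n\big)\ge-c .
\]
By \eqref{eq:unit} we may add the requirement that the quantity there be at most $M$ on each of the $T$ unit intervals making up $[\bar t_n-T,\bar t_n]$. Lemma \ref{lem:extract} gives typical segments $v_n$ with a limit $(u,z,y)$ such that $u(T)=h$ and $\hat J(0,T)\le c$. We claim that $p$ and $k$ can be chosen so that
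\begin{equation}\label{eq:rest}
\big|\{a:\ \|u(a)\|_\sigma<\delta,\ \dot y(a)>0\}\big|>0 .
\end{equation}

Divide $[0,T]$ into $k$ blocks of length $p+1$. On one of them, say $W$, the value of $\hat J$ is at most $c/k$. Since $\mu$ is centered, $0\le\Lambda(\phi,0)\le C\|\phi\|_{-1}^2$ for small $\|\phi\|_{-1}$. Testing with $\|\phi\|_{-1}=k^{-1/2}$ gives, for large $k$,
\[
\|z(t)-z(t')\|_1\le(c+C(p+1))\,k^{-1/2},\qquad t,t'\in W .
\]
Apply \eqref{eq:ei} from a time $t'$ in the first unit interval of $W$ to the end of $W$. We have $\|u(t')\|^2\le M$ and $\int_W\|u\|_1^2\le M(p+1)$. If $k$ is large in terms of $p$, the integrals that contain $\tilde z$ contribute at most $M$ in total. Then the integral of $\|u\|_1^2$ over the last $p$ unit intervals of $W$ is at most $M$. So one of them, say $W'$, satisfies $\int_{W'}\|u\|_1^2\le M/p$.

Let $p>2M$. By Lemma \ref{lem:comp}(c), the first half of $W'$ contains a time $t''$ that is good for all $v_n$ and satisfies $\|v_n(t'')\|_1<1$ for large $n$. Let $W''=[t''+T_M/2,\,t''+T_M]\subset W'$. By Lemma \ref{lem:reg} and Fatou's lemma, $\int_{W''}\|u\|_\alpha$ is bounded by a constant $C(M)$. With $\gamma=(\alpha-\sigma)/(\alpha-1)$, interpolation gives
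\[
\int_{W''}\|u\|_\sigma\le(M/p)^{\gamma/2}\,C(M)^{1-\gamma}.
\]
Choose $p$ so that the right side is at most $\delta T_M/8$. Then $|\{\|u\|_\sigma\ge\delta\}\cap W''|\le T_M/8$. By Lemma \ref{lem:key} with $\theta=0$, $|\{\dot y=0\}\cap W|\le c/(k\lambda)$, which is at most $T_M/8$ for large $k$. Since $|W''|=T_M/2$, \eqref{eq:rest} follows.

By \eqref{eq:rest} and Proposition \ref{prop:upper}, there is $a\in(0,T)$ with $\|u(a)\|_\sigma<\delta$ and $I(u;a)\le c$. The path $\tilde u=u1_{[a,T]}$ is admissible, starts from $0$, and is bounded in $H^1$ on $[0,a]$. On that interval its control consists of a single jump $u(a)$ at time $a$. If $\Lambda(\phi,0)<\infty$, then $\langle\phi,\xi\rangle\le1$ on $K$, by Condition \ref{cond}(a). Since $\Lambda(\cdot,0)\ge0$, Condition \ref{cond}(b) gives $L(h')\le\|h'\|_\sigma/c_0$ for all $h'\in H^\sigma$. Hence $\ell(\tilde u;0,a)\le\delta/c_0$, and
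\[
U(h)\le I_{T,0}(\tilde u)\le\delta/c_0+c .
\]
Letting $\delta\to0$ completes the verification of \eqref{eq:crit}.
\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:reg}}

(a) By (F3), $v$ follows the strong solution between kicks for as long as that solution exists. By (F2), $g=(1+\|v\|_1^2)^{1/2}$ satisfies $g'\le Cg^5$ between kicks. Its jumps in $(a,b]$ add up to at most $C_0R$. Hence $g\le2(1+R+C_0R)$ for a time that depends only on $R$.

(b) Let $t\in(a,b]$, and suppose that $t$ is not a kick time. Take a good $t'\in(a,t)$ in the same piece. Subtracting the energy equality on $[t',t]$ from \eqref{eq:ei0} shows that $t$ is good.

Suppose that the asserted bound holds with some $\beta\in[1,\alpha)$ in place of $\alpha$, for all $a'$. This is so for $\beta=1$. Let $\beta'=\min\{\beta+1/4,\alpha\}$ and $a''=(a+a')/2$. Duhamel's formula from $a''$ and \eqref{eq:prod} give, for a.e.\ $t\in[a',b]$,
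\[
\|v(t)\|_{\beta'}\le C+C\int_{a''}^t(t-t')^{-7/8}\|v(t')\|_\beta\,dt'+C\int_{(a'',t]}(t-t')^{-(\alpha-s)/2}\,dY(t').
\]
Both kernels are integrable, because $\alpha<s+2$. Integrating in $t$ gives the bound for $\beta'$. We reach $\alpha$ in finitely many steps. \qed

\subsection{Proof of Lemma \ref{lem:comp}}

(a) By Helly's theorem we may assume that $Y_n$ converges pointwise. The values of $Z_n$ lie in a bounded subset of $H^s$, which is relatively compact in $H^1$. So we may assume that $Z_n$ converges in $H^1$ on a countable dense set containing $0$ and $T$. Its increments are dominated by those of $C_0Y_n$, so it also converges at every continuity point of $\lim Y_n$. Let $z$ and $y$ be the limits, made right continuous on $(0,T)$.

The functions $v_n-Z_n$ are bounded in $H$, and by \eqref{eq:prod} they are uniformly Lipschitz in $H^{-3}$. A subsequence therefore converges in $C([0,T]:H^{-1})$. Denote the limit by $u-z$. Then $v_n\to u$ in $H^{-1}$ at every time at which $Z_n\to z$. By \eqref{eq:M} and interpolation, $v_n\to u$ in $L^2(0,T;H^{3/4})$, and weakly in $L^2(0,T;H^1)$. Hence $B(v_n)\to B(u)$ in $L^1(0,T;H^{-1})$, and \eqref{eq:skel} holds.

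(b) For large integers $R\ge M$, let $D_{n,R}$ be the closure of the set of good times in $[0,T]$ at which $\|v_n\|_1\le R$. Then $|D_{n,R}|\ge T-M/R^2$. Along a subsequence, for every $R$, the sets $D_{n,R}$ converge in the Hausdorff metric to a compact set $D_R$, and $|D_R|\ge T-M/R^2$. Let
\[
O=(0,T)\cap\bigcup_R\ \bigcup_{t\in D_R}(t,t+T_R).
\]
The points of $D_R\cap(0,T)$ outside $O$ are at least $T_R$ apart, so there are finitely many of them. Thus $O$ has full measure. By Lemma \ref{lem:reg}(a), on each compact subset of $O$ the $v_n$ are uniformly bounded in $H^1$ for large $n$. Since $u$ is right continuous in $H^{-1}$ on $(0,T)$, it is locally bounded in $H^1$ on $O$.

(c) By Lemma \ref{lem:reg}(b), $\limsup_n\int_W\|v_n\|_\alpha<\infty$ for each compact interval $W\subset O$. Since $\sigma<\alpha$, interpolation with (a) gives $v_n\to u$ in $L^1(W;H^\sigma)$. A further subsequence converges in $H^\sigma$ almost everywhere.

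(d) A kicked path satisfies \eqref{eq:ei} from every good time $t'$. Indeed, between kicks $\tilde Z=Z-Z(t')$ is constant, and we combine \eqref{eq:ei0} with the equation tested against $\tilde Z$. At a kick, $v-\tilde Z$ does not change. Now take $t'$ good for all $n$, with $v_n(t')\to u(t')$ in $H$ and $Z_n(t')\to z(t')$. This covers a.e.\ $t'$, and it covers $t'=0$ for initial segments. By the convergences in (a) and lower semicontinuity, \eqref{eq:ei} passes to the limit for every $t\ge t'$. \qed

\subsection{Proof of Lemma \ref{lem:strong}}

Divide $[a,b]$ into $2^k$ equal intervals. Choose $M$ with $M/2-(b-a)\Lambda(0,1/2)>J(z;a,b)$, and let
\[
\cA_k=\big\{Y(b)-Y(a)\le M,\ \|\Delta_jZ-\Delta_jz\|_1<4^{-k}\text{ for all }j\big\}.
\]

(a) We use the lower bound in Cram\'er's theorem for a separable Banach space \cite[Theorem 6.1.3]{DZ}. It holds for all open sets, needs no moment assumption, and has as its rate the Legendre transform of the logarithmic moment generating function. Apply it to the unit time increments of the compound Poisson process with $\eps=1$, for which this function is $\Lambda(\cdot,0)$. A remaining fraction of a time unit is free of kicks with probability at least $e^{-\lambda}$. After rescaling, the $j$th constraint in $\cA_k$ has probability at least
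\[
\exp\big\{-\big(\Delta_jt\,L(\Delta_jz/\Delta_jt)+o(1)\big)/\eps\big\}.
\]
These constraints are independent. By \eqref{eq:tail} and the choice of $M$, the constraint on $Y$ does not affect the resulting bound.

(b) Put $\tilde Z_k=Z_k-Z_k(a)$ and $\tilde z=z-z(a)$. At the partition points $\|\tilde Z_k-\tilde z\|_1\le2^{-k}$. Within each interval the error grows by at most $C_0\Delta_jY_k$ plus the variation of $z$ on that interval. Hence $\int_a^b\|\tilde Z_k-\tilde z\|_1\le C2^{-k}$.

(c) It suffices to show that any sequence $v_k$ of paths as in the statement eventually $\eta$-follows $u$. Let
\[
\zeta_k(t)=\int_{(a,t]}e^{-(t-t')A}\,dZ_k(t')=\tilde Z_k(t)-\int_a^tAe^{-(t-t')A}\tilde Z_k(t')\,dt',
\]
and define $\zeta$ by the last expression with $\tilde z$ in place of $\tilde Z_k$. Then $\|\zeta_k\|_s\le C_0M$, and $\|\zeta\|_1$ is at most the variation of $z$. By (b), $\zeta_k\to\zeta$ in $H^{-1}$, both in measure on $[a,b]$ and at time $b$. Since $s>1$, the same is true in $H^1$. Thus the functions
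\[
g_k(t)=\|v_k(a)-u(a)\|_1+\|\zeta_k(t)-\zeta(t)\|_1
\]
are bounded by a constant $C_1$, and $g_k(b)+\|g_k\|_{L^8(a,b)}\to0$.

Let $R=\sup_{[a,b]}\|u\|_1+C_1+M+1$ and $d_k=\|v_k-u\|_1$. Suppose that $\|v_k\|_1\le C_R$ on $[a,a']$ for some $a'\in(a,b]$. By Duhamel's formula and \eqref{eq:prod}, on this interval
\[
d_k(t)\le g_k(t)+C\int_a^t(t-t')^{-3/4}d_k(t')\,dt' .
\]
The singular Gronwall inequality \cite[Lemma 7.1.1]{Hen} and H\"older's inequality give
\begin{equation}\label{eq:gron}
d_k(t)\le g_k(t)+C\int_a^t(t-t')^{-3/4}g_k(t')\,dt'\le g_k(t)+C\|g_k\|_{L^8(a,b)},
\end{equation}
with $C$ independent of $k$ and $a'$. Take $k$ so large that the last term is at most $1$. Then $\|v_k(a')\|_1\le R$, and $a'$ is good by Lemma \ref{lem:reg}(b). By Lemma \ref{lem:reg}(a), the bound $C_R$ extends to $[a,(a'+T_R)\wedge b]$. It holds for $a'=(a+T_R)\wedge b$ by the same lemma, and so it holds on all of $[a,b]$. Therefore $b$ is good, and \eqref{eq:gron} shows that $d_k\to0$ in $L^2(a,b)$ and at time $b$. \qed

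\end{document}
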